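\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sd}{\mathbin{\triangle}}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Km}{Km}

\begin{document}

\title[Nikulin configurations and a congruence]
{Nikulin configurations, Kummer structures and a congruence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Sixteen disjoint smooth rational curves on a K3 surface form a Nikulin
configuration, and exhibit the surface as the Kummer surface of an abelian
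surface. Roulleau and Sarti used a Pell-Fermat equation to replace one curve
of such a configuration, and proved that the abelian surface stays the same
exactly when the negative Pell-Fermat equation is solvable. We give a short
proof of their theorem. The case by case study of the automorphisms that could
relate the two configurations is replaced by one congruence, which comes from
the parities of intersection numbers with the sixteen curves.
\end{abstract}

\maketitle

\section{Introduction}

Let $B$ be a complex abelian surface. The minimal resolution $\Km(B)$ of
$B/[-1]$ is a K3 surface, and its exceptional curves are $16$ disjoint
$(-2)$-curves (smooth rational curves). Such a set of curves is called a
\emph{Nikulin configuration}. Nikulin \cite{Nikulin} proved that every Nikulin
configuration on a projective K3 surface $X$ arises in this way; the surface
$B$ is recovered as the minimal model of the double cover of $X$ branched over
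the $16$ curves. The isomorphism class of $B$ is the \emph{Kummer structure}
defined by the configuration. Isomorphisms of abelian surfaces descend to the
Kummer surfaces, and isomorphisms matching the branch curves lift to the
double covers. Hence two configurations define the same Kummer structure if
and only if an automorphism of $X$ maps one onto the other.

Shioda \cite[Question 5]{Shioda} asked whether a K3 surface can carry several
Kummer structures. Gritsenko and Hulek \cite{GH} showed that it can, and
Hosono, Lian, Oguiso and Yau \cite{HLOY} proved that the number of Kummer
structures is finite but can be arbitrarily large. Explicit configurations
defining distinct structures were first found by Roulleau and Sarti in
\cite{RS1}. In \cite{RS2} they extended the construction to the following
setting.

Let $X=\Km(B)$ have Picard number $17$, and let $\cC=\sum_{i=1}^{16}A_i$ be
its natural Nikulin configuration. Let $L$ be the nef generator of the
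orthogonal complement of the $A_i$ in $\NS(X)$; one has $L^2=4t$ for an
integer $t\geq1$. Assume that $2t$ is not a square, and let
$(\alpha_0,\beta_0)$ be the fundamental solution of $\alpha^2-2t\beta^2=1$.
The purpose of this paper is to give a simpler proof of their main result:

\begin{thm}[{\cite[Theorem 1]{RS2}}]\label{thm:main}
Assume that $\beta_0$ is even.

a) The class $\beta_0L-\alpha_0A_1$ is represented by a $(-2)$-curve $A_1'$,
which does not meet $A_2,\dots,A_{16}$.

b) The Kummer structures defined by $\cC$ and by
$\cC'=A_1'+\sum_{i=2}^{16}A_i$ coincide if and only if
$\alpha^2-2t\beta^2=-1$ is solvable in integers.

c) When they coincide, there is a double cover $X\to\PP^2$ branched over six
lines, which contracts $A_2,\dots,A_{16}$ to the $15$ singular points of the
union of the lines. Its involution exchanges $A_1$ with $A_1'$, and $\cC$ with
$\cC'$.
\end{thm}

The difficult point is the ``only if'' in b). In \cite{RS2}, an automorphism
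$f$ with $f(\cC)=\cC'$ is first shown to have finite order. Non-symplectic
involutions, symplectic involutions and automorphisms of higher order are then
treated separately. One sub-case requires a model of $X$ as a quartic with
$15$ nodes, followed by an argument from \cite{RS1}.

We treat all $f$ at once. For a suitable sign, $f^*h\mp h$ is algebraic for
every $h\in H^2(X,\ZZ)$. Intersecting this class with $L$ and with the $A_i$,
we obtain
\[
\alpha_0\equiv\pm1\pmod{4t},
\]
and this congruence yields a solution of the negative Pell-Fermat equation.
We need neither the order of $f$, nor the theory of involutions on K3
surfaces, nor the quartic model, nor the Torelli theorem. The other parts also
become shorter. For a) we look at one component of an effective divisor, with
no projective model. For c), the nefness of the class of degree $2$ and the
list of contracted curves follow directly from a). Apart from basic facts on
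K3 surfaces and Pell-Fermat equations, we use only Nikulin's description of
the Kummer lattice and, for c), the standard results on linear systems of
degree $2$. Both are stated below.

Several ingredients are borrowed. The classes $L'$ and $D$, the normalization
of $f$ by a translation, and the way the minimality and parity of $\beta_0$
enter in a) come from \cite{RS2}. The same Pell-Fermat equation, together with
the passage to curves on the Kummer surface, appeared earlier in the work of
Bauer and Szemberg \cite{BS} and of Bauer \cite[Theorem 6.1]{Bauer} on
Seshadri constants; our proof of a) is close to that circle of ideas.
Obstructing automorphisms through their action by $\pm1$ on the transcendental
lattice is a classical method, and a congruence condition of the above type is
given in \cite[Theorem 1]{RS3} for generalized Kummer surfaces of order $3$.
Here the method immediately gives a congruence modulo $2t$, which is too weak
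(see Remark \ref{rem:2t}). The step we add is the passage from $2t$ to $4t$.

\section{Proof of the theorem}

From now on we keep the notations of Theorem \ref{thm:main}, and $\beta_0$ is
even.

\subsection{Preliminaries: the two Pell-Fermat equations}

The integral solutions of
\begin{equation}\label{eq:pell}
\alpha^2-2t\beta^2=1
\end{equation}
are given by $\alpha+\beta\sqrt{2t}=\pm(\alpha_0+\beta_0\sqrt{2t})^k$,
$k\in\ZZ$. For each of them $\alpha$ is odd, and $\beta$ is a multiple of
$\beta_0$, hence even. It is also classical that if
\begin{equation}\label{eq:negpell}
\alpha^2-2t\beta^2=-1
\end{equation}
is solvable, then its least positive solution $(d,e)$ satisfies
$(d+e\sqrt{2t})^2=\alpha_0+\beta_0\sqrt{2t}$, that is
\begin{equation}\label{eq:square}
\alpha_0=2d^2+1,\qquad\beta_0=2de.
\end{equation}

\begin{lem}\label{lem:pell}
If $\alpha_0\equiv\eps\pmod{4t}$ with $\eps=\pm1$, then equation
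\eqref{eq:negpell} is solvable.
\end{lem}

\begin{proof}
The positive integers $u=\frac{\alpha_0+\eps}{2}$ and
$v=\frac{\alpha_0-\eps}{4t}$ satisfy $u-2tv=\eps$ and $uv=(\beta_0/2)^2$. They
are thus coprime, and both are squares: $u=a^2$, $v=b^2$ with $a,b>0$. Then
$a^2-2tb^2=\eps$ and $0<b<\beta_0$, so $\eps=-1$ by the minimality of
$\beta_0$.
\end{proof}

\subsection{Notations and two lemmas on the Kummer lattice}

Let $H=H^2(X,\ZZ)$. This lattice is unimodular, so every integral linear form
on a primitive sublattice is the intersection with some $h\in H$. The
pull-back of an ample class on $B/[-1]$ is a positive multiple of $L$. Hence
$L\Gamma>0$ for every irreducible curve $\Gamma$ other than the $A_i$.

We identify the index set $I=\{1,\dots,16\}$ with $B[2]$, viewed as an affine
space of dimension $4$ over $\FF_2$. Its (affine) lines, planes and
hyperplanes have $2$, $4$ and $8$ points. The translations by $B[2]$ act on
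$X$; they fix $L$ and permute the $A_i$ transitively. For $S\subset I$, put
$A_S=\sum_{i\in S}A_i$. We use the following result of Nikulin
(\cite{Nikulin}, see also \cite[Chapter VIII, Section 5]{BHPV}):
\begin{equation}\label{eq:nikulin}
\tfrac12A_S\in H\iff
S\text{ is empty, a hyperplane, or all of }I.
\end{equation}
These classes and the $A_i$ generate the Kummer lattice $K$, the smallest
primitive sublattice of $H$ containing the $A_i$.

For $h\in H$, let
\[
S(h)=\{i\in I\mid hA_i\text{ is odd}\}.
\]
Then $S(h\pm h')$ is the symmetric difference $S(h)\sd S(h')$. For
$n\in\NS(X)$, the class $2n+\sum(nA_i)A_i$ is orthogonal to every $A_i$. So
there is an integer $y(n)$ such that
\begin{equation}\label{eq:coord}
2n=y(n)L-\sum_{i\in I}(nA_i)A_i,\qquad nL=2t\,y(n).
\end{equation}
The next lemma is a form of \cite[Remarks 2.3 and 2.10]{GS}; we include a
proof.

\begin{lem}\label{lem:small}
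Let $n\in\NS(X)$.

a) If $y(n)$ is even and $|S(n)|<8$, then $S(n)$ is empty.

b) If $|S(n)|<4$, then $S(n)$ is empty and $y(n)$ is even.
\end{lem}

\begin{proof}
a) By \eqref{eq:coord} we have $\frac12A_{S(n)}\in H$, and \eqref{eq:nikulin}
applies.

b) For a translation $\tau$, we have $y(n-\tau_*n)=0$, and
$S(n-\tau_*n)=S(n)\sd\tau(S(n))$ has at most $6$ points. By a) it is empty.
Thus $S(n)\neq I$ is invariant under all translations, hence empty. Now
\eqref{eq:coord} gives $\frac12y(n)L\in H$, and $y(n)$ is even because $L$ is
primitive.
\end{proof}

\begin{lem}\label{lem:plane}
Let $Q\subset I$ be a hyperplane and $\ell\subset Q$ a line. There exists
$h\in H$ such that $hL$ is even and $S(h)$ is a plane with
$\ell\subset S(h)\subset Q$.
\end{lem}

\begin{proof}
A plane $P$ meets every hyperplane in an even number of points. So the linear
form on $K\otimes\QQ$ sending $A_i$ to $1$ for $i\in P$, and to $0$ otherwise,
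is integral on $K$. Therefore $P=S(h)$ for some $h\in H$.

Let $P_1,P_2,P_3$ be the three planes between $\ell$ and $Q$. Choose $h_1,h_2$
with $S(h_k)=P_k$, and put $h_3=h_1+h_2+\frac12A_Q$. Then
$S(h_3)=P_1\sd P_2\sd Q=P_3$. Since $h_3L=h_1L+h_2L$, one of the three
integers $h_kL$ is even.
\end{proof}

\subsection{The class $\beta_0L-\alpha_0A_1$ is a $(-2)$-curve}

As in \cite{RS2}, define
\[
A_1'=\beta_0L-\alpha_0A_1,\qquad L'=\alpha_0L-2t\beta_0A_1.
\]
Both classes are orthogonal to $A_2,\dots,A_{16}$, and $A_1'^2=-2$,
$L'A_1'=0$, $L'^2=4t$. Part a) of Theorem \ref{thm:main} therefore reduces to:

\begin{prop}\label{prop:curve}
The class $A_1'$ is represented by a $(-2)$-curve.
\end{prop}

\begin{proof}
Since $A_1'^2=-2$ and $LA_1'=4t\beta_0>0$, Riemann-Roch gives an effective
divisor in this class, and it has components other than the $A_i$. Since
$L'A_1'=0$ and $L'A_i\geq0$ for all $i$, one of these other components
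$\Gamma$ satisfies $L'\Gamma\leq0$. Put $y=y(\Gamma)$ and $m_i=\Gamma A_i$.
The inequalities $0<L\Gamma\leq LA_1'$ and $L'\Gamma\leq0$ give
\[
0<y\leq2\beta_0,\qquad m_1\geq\frac{\alpha_0}{\beta_0}\,y>\sqrt{2t}\,y.
\]
By \eqref{eq:coord}, $-2\Gamma^2=\sum m_i^2-2ty^2>0$. By adjunction $\Gamma$
is a $(-2)$-curve, and
\begin{equation}\label{eq:four}
(m_1^2-2ty^2)+\sum_{j\geq2}m_j^2=4,\qquad\text{where }m_1^2-2ty^2\geq1.
\end{equation}
If $y$ were odd, $(m_1,y)$ could not solve \eqref{eq:pell}. Then
\eqref{eq:four} would give $|S(\Gamma)|\leq3$, contradicting Lemma
\ref{lem:small} b). So $y$ is even. As $|S(\Gamma)|\leq4$ by \eqref{eq:four},
Lemma \ref{lem:small} a) shows that all $m_i$ are even. Hence $m_j=0$ for
$j\geq2$, and $(m_1/2,y/2)$ is a positive solution of \eqref{eq:pell} with
$y/2\leq\beta_0$. It must be $(\alpha_0,\beta_0)$, so the class of $\Gamma$ is
$A_1'$.
\end{proof}

\subsection{When the two Kummer structures coincide: the congruence}

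Together with Lemma \ref{lem:pell}, the following result proves the ``only
if'' in Theorem \ref{thm:main} b).

\begin{prop}\label{prop:congruence}
If an automorphism $f$ of $X$ maps $\cC$ onto $\cC'$, then
$\alpha_0\equiv\pm1\pmod{4t}$.
\end{prop}

\begin{proof}
After composing $f$ with a translation, we may assume that $f(A_1)=A_1'$.
Define a permutation $\pi$ of $I$ by $\pi(1)=1$ and $f(A_j)=A_{\pi(j)}$ for
$j\geq2$. The class $f_*L$ has square $4t$ and is orthogonal to the curves of
$\cC'$, so it is $\pm L'$. It is nef and $LL'>0$, so $f_*L=L'$. As $\alpha_0$
is odd and $\beta_0$ is even, we get
\begin{equation}\label{eq:mod}
f_*A_i\equiv A_{\pi(i)}\pmod{2H}\quad(i\in I),\qquad
f_*L\equiv\alpha_0L\pmod{4tH}.
\end{equation}

We recall a standard argument (cf.\ \cite[Chapter 3, Corollary 3.5]{Huyb}).
The lattice $T=\NS(X)^\perp$ has odd rank $5$, so the isometry $f^*|_T$ has an
eigenvalue $\eps=\pm1$, with an eigenvector $x\in T$. Let $\omega\neq0$ be a
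holomorphic $2$-form. Since $x\notin\NS(X)$, we have $x\omega\neq0$, and
$(f^*x)(f^*\omega)=x\omega$ forces $f^*\omega=\eps\omega$. Therefore, for
every $h\in H$, the class
\[
n_h=f^*h-\eps h
\]
is orthogonal to $\omega$, and so lies in $\NS(X)$. Intersecting $n_h$ with
the $A_i$ and with $L$, we obtain from \eqref{eq:mod} and the projection
formula
\begin{align}
S(n_h)&=\pi^{-1}(S(h))\sd S(h),\label{eq:S}\\
2t\,y(n_h)&\equiv(\alpha_0-\eps)\,hL\pmod{4t}.\label{eq:y}
\end{align}
Since $L$ is primitive, there is $h_0\in H$ with $h_0L=1$. Equation
\eqref{eq:y} for $h_0$ shows that $2t$ divides $\alpha_0-\eps$, and that we
only have to prove that $y(n_{h_0})$ is even.

\emph{We claim that $\pi$ is the identity.} Suppose that $\pi(j)\neq j$. Then
$j\neq1$, and $\pi(j)$ is not on the line $\ell=\{1,j\}$. Choose a hyperplane
$Q$ containing $\ell$ but not $\pi(j)$, take $h$ as in Lemma \ref{lem:plane},
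and put $P=S(h)$. Since $hL$ is even and $2t$ divides $\alpha_0-\eps$, the
integer $y(n_h)$ is even by \eqref{eq:y}. The sets $P$ and $\pi^{-1}(P)$ have
four points each and both contain $1$, so $|S(n_h)|\leq6$ by \eqref{eq:S}. By
Lemma \ref{lem:small} a), $S(n_h)$ is empty, that is $\pi^{-1}(P)=P$. But then
$\pi(j)\in P\subset Q$, a contradiction.

By the claim and \eqref{eq:S}, the set $S(n_{h_0})$ is empty. Hence
$y(n_{h_0})$ is even, by Lemma \ref{lem:small} b).
\end{proof}

\begin{rem}\label{rem:2t}
The congruence modulo $2t$ would not suffice. For $t=3$ and $t=7$, the
fundamental solutions are $(5,2)$ and $(15,4)$. In both cases
$\alpha_0\equiv\pm1\pmod{2t}$, although equation \eqref{eq:negpell} has no
solution.
\end{rem}

\subsection{When the negative equation is solvable: the double plane}

We use two standard facts about a nef class $D$ with $D^2=2$ on a K3 surface
$X$ (see \cite{SD}, \cite[Section 3.8]{Reid} and
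\cite[Chapter III, Section 7]{BHPV}).

(i) Either $|D|$ is base point free, or $D=2E+\Gamma$ for an elliptic curve
$E$ and a $(-2)$-curve $\Gamma$ with $E\Gamma=1$.

(ii) In the first case, $|D|$ defines a morphism $\varphi:X\to\PP^2$ of degree
$2$. It is the contraction of the curves orthogonal to $D$ to rational double
points, followed by a finite double cover branched over a reduced sextic. The
singular points of the sextic correspond bijectively to these double points,
and have the same ADE types.

The next result gives c) and the ``if'' in b), and so completes the proof of
Theorem \ref{thm:main}.

\begin{prop}\label{prop:plane}
Assume that \eqref{eq:negpell} is solvable, with least positive solution
$(d,e)$. Then $D=eL-dA_1$ defines a double cover $\varphi:X\to\PP^2$ branched
over six lines, which contracts $A_2,\dots,A_{16}$ to the $15$ nodes of their
union. The covering involution $\sigma$ preserves each of these $15$ curves
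and exchanges $A_1$ with $A_1'$.
\end{prop}

\begin{proof}
By \eqref{eq:negpell} and \eqref{eq:square},
\[
A_1+A_1'=2dD,\qquad D^2=2,\qquad DA_1=DA_1'=2d>0.
\]
Since $A_1$ and $A_1'$ are irreducible, $D$ is nef. An irreducible curve
orthogonal to $D$ is disjoint from $A_1$ and $A_1'$, hence orthogonal to $L$.
So the curves orthogonal to $D$ are exactly $A_2,\dots,A_{16}$.

\emph{The system $|D|$ is base point free.} Otherwise write $D=2E+\Gamma$ as
in (i), so that $DE=1$. If $j\geq2$ and $A_j\neq\Gamma$, then
$0=DA_j\geq2EA_j\geq0$. Thus $|S(E)|\leq2$, and $S(E)$ is empty by Lemma
\ref{lem:small} b). But then $DE=2te\,y(E)-d\,(EA_1)$ is even, a
contradiction.

\emph{The branch curve.} By (ii), the singularities of the branch sextic
$\Sigma$ are $15$ nodes, and the fibers of $\varphi$ over them are
$A_2,\dots,A_{16}$. The normalization $\widetilde\Sigma$ satisfies
\[
\chi(\OO_{\widetilde\Sigma})=\chi(\OO_\Sigma)+15=-9+15=6.
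\]
So $\Sigma$ has at least six components, and is a union of six lines.

\emph{The involution.} Since $X$ is minimal, $\sigma$ is an automorphism, and
it preserves the fibers $A_2,\dots,A_{16}$. The curve $A_1$ meets no
contracted curve, so
\[
A_1+\sigma(A_1)=\varphi^*\varphi_*A_1\sim(DA_1)D=2dD\sim A_1+A_1'.
\]
The $(-2)$-curves $\sigma(A_1)$ and $A_1'$ are linearly equivalent, and
therefore equal.
\end{proof}

\end{document}
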